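\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pG}{\boldsymbol{\psi}_{GMM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the 3-body uniform error estimate]{A Short Proof of the Uniform in Time Error Estimate for Bosons with 3-body Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of X.~Chen states that, for Bosons with a defocusing 3-body interaction, the mean field approximation corrected by pair excitations stays within $O(1/\sqrt N)$ of the exact evolution in Fock space for all time. We give a short, self-contained proof. We write the correction as a Gaussian vector, on which an annihilation operator acts as a creation operator. This relation yields the equation for the pair kernel, its global solvability, and one bound for all the error terms. Neither the metaplectic representation nor Strichartz estimates are needed. The fast decay of the potential, which is not quantified in the original statement, is given an explicit form.
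\end{abstract}

\maketitle

\section{Introduction}

In a Bose--Einstein condensate almost all particles share one wave function. Suppose that $N$ Bosons in $\R^3$ interact weakly in triples, with energy
\[
-\sum_{j}\Delta_{x_j}+\frac1{N^2}\sum_{i<j<l}v(x_i,x_j,x_l).
\]
For large $N$, the common wave function then obeys a quintic Hartree equation. Limits of this kind are studied in \cite{CP,Lee,NS}.

To approximate the many-body state in norm, one must also follow the pairs of particles that leave the condensate. For 2-body interactions, Grillakis, Machedon and Margetis \cite{GMM1,GMM2} did so with a second order correction (the GMM correction), building on \cite{Wu,RS}. Their error bound grows like $t^{1/2}N^{-1/2}$. Chen \cite{Chen} carried the construction over to 3-body interactions and obtained a bound $CN^{-1/2}$ with no growth in time. Our purpose is to prove Chen's theorem by a much shorter route.

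\subsection{The Problem in Fock Space}

We keep the conventions of \cite{Chen}. Let $\F=\bigoplus_{n\ge0}L^2_s(\R^{3n})$ be the Boson Fock space, with vacuum $\Omega$, number operator $\cN$, and $[a_x,a_y^*]=\delta(x-y)$. Inner products are antilinear in the first slot. Put $a^*(f)=\int f(x)a_x^*\,dx$, $a(f)=\int f(x)a_x\,dx$, and
\[
A(\phi)=a(\bar\phi)-a^*(\phi),\qquad
B(k)=\frac12\int\big(k(x,y)a_xa_y-\bar k(x,y)a_x^*a_y^*\big)\,dx\,dy,
\]
for $\phi\in L^2(\R^3)$ and $k\in L^2_s(\R^6)$. The closures of these operators are skew-adjoint. The Hamiltonian is
\[
H_N=H_0-\frac{V}{6N^2},\quad H_0=\int a_x^*\Delta a_x\,dx,\quad
V=\int v\,a_x^*a_y^*a_z^*a_xa_ya_z\,dx\,dy\,dz,
\]
where, for a real even function $v_0$,
\begin{equation}\label{v}
v(x,y,z)=v_0(x-y)v_0(x-z)+v_0(x-y)v_0(y-z)+v_0(x-z)v_0(y-z).
\end{equation}
Given $\phi$, we write $\rho=|\phi|^2$ and
\begin{gather*}
\kappa(x,y)=\int v\,\rho(z)\,dz,\qquad W(x)=\frac12\int\kappa(x,y)\rho(y)\,dy,\qquad U=\frac13\int W\rho,\\
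K(x,y)=\kappa(x,y)\phi(x)\phi(y),\qquad h(x,y)=W(x)\delta(x-y)+\kappa(x,y)\phi(x)\bar\phi(y).
\end{gather*}
Kernels are identified with operators, and juxtaposed kernels are composed. The operator $h$ is self-adjoint. The condensate solves the quintic Hartree equation
\begin{equation}\label{Hartree}
i\phi_t+\Delta\phi=W\phi,\qquad \phi(0)=\phi_0 .
\end{equation}
For bounded $v$ the right side is locally Lipschitz on $L^2$, and $W$ is real. So the solution is global and conserves $\|\phi\|_2$.

The GMM correction is defined as follows. Let $g=-\Delta+\bar h$ and $m=-\bar K$.\footnote{This is the self-adjoint $g$ of \cite[Section 2]{Chen}. The formula printed in \cite[Theorem 2]{Chen} has one extra conjugation.} Let
\[
u=\sinh k=k+\tfrac1{3!}k\bar kk+\cdots,\qquad c=\cosh k=I+\tfrac1{2!}k\bar k+\cdots,
\]
and set $\bS u=iu_t+gu+ug^T$ and $\bL c=ic_t+[g,c]$. The kernel $k(t)$ is required to solve
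\begin{equation}\label{GMM}
\bS u-cm=(\bL c+u\bar m)c^{-1}u .
\end{equation}
The phases are $\chi_0=-2U$ and
\begin{equation}\label{chi}
\chi_1=\tfrac12\Tr d,\qquad d=(\bS u)\bar u-(\bL c)c-u\bar mc-cm\bar u .
\end{equation}
The approximation is then
\begin{equation}\label{psi}
\pG(t)=e^{-i\int_0^t(N\chi_0+\chi_1)ds}\,e^{-\sqrt NA(\phi(t))}e^{-B(k(t))}\Omega .
\end{equation}

In \cite{Chen}, $v_0$ is even, nonnegative and regular, and is assumed to decay ``fast enough away from the origin''. With $\omega(x)=(1+|x|^2)^{-2}$, we take this to mean:
\begin{itemize}
\item[(V1)] $v_0\in C^1(\R^3)$ is even, $\nabla v_0$ is bounded, and $0\le v_0\le C\omega$;
\item[(V2)] $\|v_0\|_\infty\,|x|^2\,x\cdot\nabla v_0(x)\le\frac14$ for all $x$.
\end{itemize}
Condition (V2) holds, without any restriction on size, if $v_0$ is nonincreasing along rays from the origin. It also holds for $v_0(x)=w(Lx)$, with $w$ any even nonnegative Schwartz function, once $L$ is large.

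\begin{remark}\label{rem:V2}
In \cite[Section 5.2]{Chen} the decay of $v_0$ is invoked to make the pseudoconformal energy nonincreasing. The pointwise condition that gives this is $v_0+x\cdot\nabla v_0\le0$, which implies (V2). That condition makes $rv_0(rx)$ nonincreasing in $r$, so no bounded $v_0\ge0$ other than zero satisfies it. Our proof does not need the energy to be monotone. We do not prove decay of $\phi$ for potentials violating (V2), such as a tall barrier away from the origin; the argument of \cite{Chen} does not cover them either. Like \cite{Chen}, we give the proof for regular potentials only.
\end{remark}

\subsection{The Main Theorems}

Throughout, $N\ge1$ and $t\ge0$.

\begin{theorem}[{cf.\ \cite[Theorem 1]{Chen}}]\label{T1}
Let $v$ be given by \eqref{v}, with $v_0$ satisfying (V1) and (V2). Assume
\begin{itemize}
\item[(i)] $\|\phi_0\|_2=1$;
\item[(ii)] $\frac12\|\nabla\phi_0\|_2^2+U|_{t=0}\le C_1$;
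\item[(iii)] $\||x|\phi_0\|_2\le C_2$.
\end{itemize}
Then \eqref{GMM} has a global solution with $k(0)=0$, and
\[
\sup_{t\ge0}\big\|\pG(t)-e^{itH_N}e^{-\sqrt NA(\phi_0)}\Omega\big\|_\F\le\frac C{\sqrt N},
\]
where $C$ depends only on $v$, $C_1$ and $C_2$.
\end{theorem}

We divide the proof into three statements. The first uses the unknown $\zeta=\overline{c^{-1}u}$ in place of $k$. The map $k\mapsto\zeta$ is a bijection from $L^2_s(\R^6)$ onto the open set
\[
\BB=\{\zeta\in L^2_s(\R^6):\|\zeta\|_{\op}<1\};
\]
see Section \ref{s:gauss}. Let $V_j$ be the part of degree $j$ in $a,a^*$ of
\begin{equation}\label{Vj}
\frac16\int v\prod_{w\in\{x,y,z\}}\big(a_w^*+\bar\phi(w)\big)\prod_{w\in\{x,y,z\}}\big(a_w+\phi(w)\big)\,dx\,dy\,dz .
\end{equation}

\begin{theorem}\label{T2}
Let $v$ be bounded, real and symmetric, and let $\phi$ solve \eqref{Hartree}. Suppose that $\zeta:[0,T)\to\BB$ solves the Riccati equation
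\begin{equation}\label{Ric}
(i\partial_t+\Delta_x+\Delta_y)\zeta=h\zeta+\zeta h^T+K+\zeta\bar K\zeta .
\end{equation}
Then the corresponding $k$ solves \eqref{GMM}, and $\chi_1=\frac12\re\int\bar K(x,y)\zeta(x,y)\,dx\,dy$. For $t<T$,
\[
\big\|\pG(t)-e^{itH_N}\pG(0)\big\|_\F\le\sum_{j=3}^6N^{1-j/2}\int_0^t\big\|V_je^{-B(k(s))}\Omega\big\|_\F\,ds .
\]
\end{theorem}

We measure dispersion by the largest local mass. For $f\in L^2(\R^3)$ and $f\in L^2(\R^6)$ respectively, put
\[
\mu(f)=\sup_{a\in\R^3}\int\omega(x-a)|f(x)|^2dx,\qquad
\mu(f)=\sup_{a\in\R^3}\int\omega(x-a)|f(x,y)|^2dx\,dy .
\]
In both cases $\mu^{1/2}$ is a norm and $\mu(f)\le\|f\|_2^2$.

\begin{theorem}\label{T3}
Let $v$ be given by \eqref{v} with $|v_0|\le C\omega$. Let $\phi$ solve \eqref{Hartree} with $\|\phi_0\|_2=1$ and
\[
\int_0^\infty\mu(\phi(t))\,dt\le\Lambda<\infty .
\]
Then for every $k(0)\in L^2_s(\R^6)$, equation \eqref{Ric} has a global solution in $\BB$, and
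\[
\sup_{t\ge0}\big\|\pG(t)-e^{itH_N}e^{-\sqrt NA(\phi_0)}e^{-B(k(0))}\Omega\big\|_\F\le\frac C{\sqrt N},
\]
where $C$ depends only on $v$, $\Lambda$ and $\|u(0)\|_2$.
\end{theorem}

\begin{theorem}\label{T4}
Assume (V1), (V2) and (i)--(iii). Then
\[
\mu(\phi(t))+\|\phi(t)\|_6^2\le Ct^{-2}\qquad\text{for }t\ge1,
\]
where $C$ depends only on $v$ and $C_2$.
\end{theorem}

Since $\mu(\phi)\le1$, Theorem \ref{T4} supplies the hypothesis of Theorem \ref{T3}, and Theorem \ref{T1} is the case $k(0)=0$. Keeping $k(0)$ arbitrary, we also recover the estimate of \cite[Theorem 3]{Chen}.

\subsection{Comparison with \cite{Chen} and Other Work}

The proof in \cite{Chen} conjugates the generator by $e^{B}$, using the metaplectic representation. It solves the quasilinear equation \eqref{GMM} with the help of contour integrals, and proves separate estimates for $u$, $c-I$ and $\Tr d$. It then normal orders the error terms, which are too many to list, and treats representative ones with the endpoint Strichartz estimates \cite{KT} in dimensions three and six.

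We never conjugate by $e^B$. The vector $e^{-B}\Omega$ is a multiple of a Gaussian $G$ with $a_xG=a^*(\zeta(x,\cdot))G$. This relation produces \eqref{Ric} in one line, together with a formula for $\partial_t\|G\|$. The resulting bound on $\|G\|$ keeps $\zeta$ inside $\BB$ and controls every moment of $\cN$. The same relation reduces all the error terms to one integral. Because that integral involves only local masses, the explicit kernel of $e^{it\Delta}$ suffices to estimate it.

Several ingredients are not ours.
\begin{itemize}
\item The coherent state shift comes from \cite{Hepp,GV1,RS}. The ansatz \eqref{psi} and its comparison with the exact flow by Duhamel's formula come from \cite{GMM1,Chen}.
\item Gaussian vectors are classical \cite{Ber,Wu}. Grillakis and Machedon \cite{GM1,GM2} showed, in the 2-body case, that \eqref{GMM} is equivalent to a Riccati equation for $c^{-1}u$.
\item The observation that each 3-body error term contains two factors that are square integrable in time is Chen's. Our Lemma \ref{L:Kato} is Kato's smoothing argument \cite{Kato} with a moving weight.
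\item The pseudoconformal identity for Hartree equations is due to Ginibre and Velo \cite{GV2}. We use it twice, with different powers of $t$, as is done in \cite[Section 2]{GMM2}.
\end{itemize}

The closest recent result is by Nam, Rademacher and Soffer \cite{NRS}. They prove a uniform in time norm approximation for radially decreasing 2-body potentials and data with many derivatives in $L^1$, using pointwise dispersive estimates for the Bogoliubov dynamics. Their theorem does not cover 3-body interactions or the data (i)--(iii). Uniform bounds for reduced densities are proved in \cite{DL}.

\subsection{Plan of the Paper}

Section \ref{s2} proves Theorem \ref{T2}. Sections \ref{s3} and \ref{s4} prove Theorem \ref{T3}. Section \ref{s5}, which is independent of the others, proves Theorem \ref{T4}.

\section{The Correction as a Gaussian Vector / Proof of Theorem \ref{T2}}\label{s2}

We read all equations in the interaction picture. Let $S(t)$ be $e^{it\Delta}$ on $L^2(\R^3)$ or $L^2(\R^6)$, or $e^{itH_0}$ on $\F$, and define
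\[
Df=S(t)\,i\partial_t\big(S(-t)f\big).
\]
Formally $D$ is $i\partial_t+\Delta$ or $i\partial_t+H_0$. For a solution $f$, the function $S(-t)f$ is required to be $C^1$. We have
\[
\partial_t\|f\|^2=2\im\langle f,Df\rangle .
\]
Since $S(t)\Omega=\Omega$ and $S(-t)a^*(f)S(t)=a^*(S(-t)f)$, the usual rules of differentiation apply to $D$ in the expressions below. No Laplacian is ever applied to $\phi$ or $\zeta$.

\subsection{Gaussian Vectors}\label{s:gauss}

Every $\zeta\in L^2_s(\R^6)$ has a Takagi (symmetric singular value) decomposition $\zeta=\sum_j\lambda_j\,e_j\otimes e_j$, with $e_j$ orthonormal and $\lambda_j\ge0$. Then $\|\zeta\|_{\op}=\max\lambda_j$. The correspondence between $k$ and $\zeta\in\BB$ is
\[
\bar k=\sum_jk_j\,e_j\otimes e_j,\qquad\lambda_j=\tanh k_j .
\]
For $\zeta\in\BB$ write $\zeta_x=\zeta(x,\cdot)$ and
\[
P(\zeta)=\frac12\int\zeta(x,y)a_x^*a_y^*\,dx\,dy,\qquad G=G(\zeta)=\sum_{n\ge0}\frac{P(\zeta)^n}{n!}\Omega .
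\]
Since $[a_x,P(\zeta)]=a^*(\zeta_x)$, we have
\begin{equation}\label{ann}
a_xG=a^*(\zeta_x)G,\qquad a_xa_yG=\big(\zeta(x,y)+a^*(\zeta_x)a^*(\zeta_y)\big)G .
\end{equation}
Integrating these against a bounded operator $h$ and against $\bar f$, with $f\in L^2_s(\R^6)$, gives
\begin{equation}\label{quad}
\begin{aligned}
\int h(x,y)a_x^*a_y\,dx\,dy\;G&=P(h\zeta+\zeta h^T)G,\\
P(f)^*G&=\big(\tfrac12\langle f,\zeta\rangle+P(\zeta\bar f\zeta)\big)G .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:G}
Let $\zeta\in\BB$.
\begin{itemize}
\item[(a)] $\|G\|^4=\prod_j(1-\lambda_j^2)^{-1}=\prod_j\cosh^2k_j$.
\item[(b)] If $\|G\|\le M$, then $\|\zeta\|_{\op}^2\le1-M^{-4}$, $\|\zeta\|_2^2\le4\log M$, and $\|(\cN+1)^pG\|\le C(p,M)$ for every $p$.
\item[(c)] $e^{-B(k)}\Omega=G/\|G\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vector $G$ is a tensor product over the modes $e_j$. Mode $j$ contributes $\sum_n\binom{2n}{n}(\lambda_j/2)^{2n}=(1-\lambda_j^2)^{-1/2}$ to $\|G\|^2$.

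(b) The first two bounds follow from (a). Let $\theta^2=1+M^{-4}$. Since $M^{-4}\le1-\lambda_j^2$, we have $1-\theta^2\lambda_j^2\ge(1-\lambda_j^2)^2$. Hence
\[
\|\theta^{\cN/2}G(\zeta)\|=\|G(\theta\zeta)\|\le\|G(\zeta)\|^2\le M^2,
\]
which bounds all moments. This also shows that the series for $G$ converges geometrically, locally uniformly on $\BB$. It may therefore be differentiated term by term along $C^1$ curves.

(c) Let $\zeta^s$ correspond to $sk$, and let $G^s=G(\zeta^s)$. Then $\partial_s\zeta^s=\bar k-\zeta^sk\zeta^s$. As $-B(k)=P(\bar k)-P(\bar k)^*$, formula \eqref{quad} gives
\[
\partial_sG^s=\Big(-B(k)+\tfrac12\sum_jk_j\tanh(sk_j)\Big)G^s .
\]
By (a) the scalar term is $\partial_s\log\|G^s\|$. Thus $G^s/\|G^s\|$ solves $\partial_s\Psi=-B(k)\Psi$ with $\Psi(0)=\Omega$.
\end{proof}

\subsection{The Quadratic Evolution}

Reading off the terms of low degree in \eqref{Vj}, we find
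\begin{gather*}
V_0=U,\qquad V_1=a^*(W\phi)+a(W\bar\phi),\\
V_2=\int h(x,y)a_x^*a_y\,dx\,dy+P(K)+P(K)^* .
\end{gather*}
Let $\zeta$ solve \eqref{Ric}, and put $\beta=\frac12\langle K,\zeta\rangle$. By \eqref{quad},
\[
DG=P(D\zeta)G=(V_2-\beta)G .
\]
Because $V_2$ is symmetric, this implies
\begin{equation}\label{logG}
\partial_t\log\|G\|=-\im\beta .
\end{equation}
Consequently
\begin{equation}\label{Phi}
\Phi=e^{-i\int_0^t\re\beta\,ds}\,G/\|G\|\qquad\text{satisfies}\qquad D\Phi=V_2\Phi .
\end{equation}

\subsection{Recovering Equation \eqref{GMM} and the Phase}

Let $\eta=\bar\zeta$, so that $c=(I-\eta\bar\eta)^{-1/2}$ and $u=c\eta$. We interpret $\bS$ and $\bL$ in the interaction picture, where $\eta$ is $C^1$ in Hilbert--Schmidt norm and $c-I$ is $C^1$ in trace norm. The complex conjugate of \eqref{Ric} is $\bS\eta=m+\eta\bar m\eta$. The product rule gives
\[
\bS u=(\bL c)\eta+c\,\bS\eta=cm+(\bL c+u\bar m)\eta,
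\]
which is \eqref{GMM}. Inserting this in \eqref{chi} and using $u\bar u=c^2-I$, we get
\[
d=-(\bL c+u\bar m)c^{-1}.
\]
Now $\Tr(u\bar mc^{-1})=\Tr(\eta\bar m)=-2\bar\beta$. Also $\Tr([\bar h,c-I]c^{-1})=0$, and $\det c=\|G\|^2$ by Lemma \ref{L:G}(a). So \eqref{logG} yields
\[
\Tr\big((\bL c)c^{-1}\big)=i\partial_t\log\det c=-2i\im\beta .
\]
Hence $\chi_1=\bar\beta+i\im\beta=\re\beta$, as claimed. By Lemma \ref{L:G}(c),
\[
\pG=e^{-iN\int_0^t\chi_0\,ds}\,\cW\Phi,\qquad\text{where }\cW=e^{-\sqrt NA(\phi(t))}.
\]

\subsection{Comparison with the Exact Evolution}

We use the standard properties of Weyl operators \cite{GV1,RS}. The unitary $e^{-A(f)}$ preserves the common domain of the powers of $\cN$. On that domain, for a $C^1$ curve $f$ in $L^2$,
\[
e^{A(f)}a_xe^{-A(f)}=a_x+f(x),\qquad e^{A(f)}\big(\partial_te^{-A(f)}\big)=-A(f_t)+i\im\langle f,f_t\rangle .
\]
With $D\phi=W\phi$ and $\int W\rho=3U$, these give
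\[
\cW^*\frac{V}{6N^2}\cW=\sum_{j=0}^6N^{1-j/2}V_j,\qquad\cW^*D\cW=D+\sqrt N\,V_1+3NU .
\]
Subtract, and use $\chi_0=-2U$ and \eqref{Phi}. The terms with $j\le2$ cancel, leaving
\[
R:=\Big(D-\frac V{6N^2}\Big)\pG=-e^{-iN\int_0^t\chi_0\,ds}\,\cW\sum_{j=3}^6N^{1-j/2}V_j\Phi .
\]
On each $n$-particle sector $V$ is bounded, so $i\partial_t(e^{-itH_N}\pG)=e^{-itH_N}R$ there. Integrating in time, we conclude that
\[
\|\pG(t)-e^{itH_N}\pG(0)\|_\F\le\int_0^t\|R\|_\F\,ds .
\]
Theorem \ref{T2} follows. \qed

\section{Solving the Riccati Equation / Proof of Theorem \ref{T3} (Part I)}\label{s3}

In this section and the next we work under the hypotheses of Theorem \ref{T3}, and constants may depend on $v$, $\Lambda$ and $\|u(0)\|_2$.

One of $|x-z|$ and $|y-z|$ is at least $|x-y|/2$. Therefore
\[
|v(x,y,z)|\le C\omega(x-y)\big(\omega(x-z)+\omega(y-z)\big).
\]
As $v$ is also bounded, every $f\in L^2(\R^3)$ satisfies
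\begin{equation}\label{loc}
\int\big(|v|+v^2\big)|f(z)|^2\,dz\le C\,\omega(x-y)\,\mu(f).
\end{equation}
Taking $f=\phi$ gives $\|W\|_\infty\le C\mu(\phi)^2$ and $\|K\|_2^2\le C\mu(\phi)^3$. Since $\mu(\phi)\le1$ and $\|h\|_{\op}\le\|W\|_\infty+\|K\|_2$, we obtain
\begin{equation}\label{L1}
\int_0^\infty\big(\|h\|_{\op}+\|K\|_2\big)\,dt\le C .
\end{equation}

\begin{proposition}\label{P}
Equation \eqref{Ric} has a global solution in $\BB$, and
\[
\sup_{t\ge0}\|G(\zeta(t))\|\le C,\qquad\int_0^\infty\|D\zeta\|_2\,dt\le C .
\]
\end{proposition}

\begin{proof}
The right side of \eqref{Ric} is continuous in $t$ and Lipschitz on bounded subsets of $L^2_s(\R^6)$. Picard iteration gives a solution in $\BB$ on a maximal interval $[0,T)$. Initially,
\[
\|\zeta(0)\|_2\le\|u(0)\|_2,\qquad\|G(\zeta(0))\|^4=\prod_j(1+\sinh^2k_j)\le e^{\|u(0)\|_2^2}.
\]

The map $\zeta\mapsto h\zeta+\zeta h^T$ is self-adjoint on $L^2(\R^6)$, and $\|\zeta\bar K\zeta\|_2\le\|K\|_2$ on $\BB$. Hence
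\[
\partial_t\|\zeta\|_2^2\le4\|K\|_2\|\zeta\|_2,
\]
and $\|\zeta\|_2\le C$ by \eqref{L1}. Next, \eqref{logG} gives $\partial_t\log\|G\|\le\frac12\|K\|_2\|\zeta\|_2$, so $\|G\|\le C$. Finally,
\[
\|D\zeta\|_2\le2\|h\|_{\op}\|\zeta\|_2+2\|K\|_2
\]
is integrable on $[0,T)$. None of these bounds depends on $T$.

If $T$ were finite, $\zeta(t)$ would converge in $L^2$ as $t\to T$. By Lemma \ref{L:G}(b) the limit would lie in $\BB$, and the solution could be continued. So $T=\infty$.
\end{proof}

\section{Error Estimates / Proof of Theorem \ref{T3} (Part II)}\label{s4}

Let $\zeta^\flat(x,y)=\zeta\big(\frac{x+y}{\sqrt2},\frac{y-x}{\sqrt2}\big)$. This change of variables is a rotation of $\R^6$, so it commutes with $D$, and
\begin{equation}\label{flat}
\int\omega(x-y)|\zeta(x,y)|^2dx\,dy=\int\omega(\sqrt2\,x)|\zeta^\flat(x,y)|^2dx\,dy\le\mu(\zeta^\flat).
\end{equation}

\subsection{One Bound for All the Error Terms}

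\begin{lemma}\label{L:key}
If $\zeta\in\BB$ and $\|G(\zeta)\|\le M$, then for every $j$,
\[
\|V_jG\|_\F\le C(v,M)\big(\mu(\phi)+\mu(\zeta)+\mu(\zeta^\flat)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{Vj}, $V_j$ is a finite sum of terms
\[
T=\frac16\int v\;b_x^*b_y^*b_z^*\,b'_xb'_yb'_z\,dx\,dy\,dz,
\]
in which each $b_w^*$ is $a_w^*$ or $\bar\phi(w)$, and each $b'_w$ is $a_w$ or $\phi(w)$.

We first remove the three left factors. For any $\F$-valued function $F$,
\[
\Big\|\int b_x^*F(x)\,dx\Big\|^2\le\int\|(\cN+1)^{1/2}F(x)\|^2\,dx .
\]
For $\bar\phi(x)$ this is the Cauchy--Schwarz inequality. For $a_x^*$ it holds because, on the $n$-particle sector, the integral is $\sqrt{n+1}$ times the symmetrization of $F$. Three applications give
\begin{equation}\label{left}
\|TG\|^2\le C\int v^2\,\big\|(\cN+1)^{3/2}b'_xb'_yb'_zG\big\|^2\,dx\,dy\,dz .
\end{equation}

We evaluate the right factors by \eqref{ann} and its consequence
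\begin{align*}
a_xa_ya_zG=\big(&a^*(\zeta_x)a^*(\zeta_y)a^*(\zeta_z)\\
&+\zeta(x,y)a^*(\zeta_z)+\zeta(y,z)a^*(\zeta_x)+\zeta(z,x)a^*(\zeta_y)\big)G .
\end{align*}
Put $r(x)=(|\phi(x)|^2+\|\zeta_x\|_2^2)^{1/2}$. Recall that $\|a^*(f)\Psi\|\le\|f\|_2\|(\cN+1)^{1/2}\Psi\|$, and that $\|(\cN+1)^3G\|\le C(M)$ by Lemma \ref{L:G}(b). For every choice of the $b'$, we therefore have
\[
\big\|(\cN+1)^{3/2}b'_xb'_yb'_zG\big\|\le C\sum_{\text{cyclic}}\big(r(x)r(y)+|\zeta(x,y)|\big)\,r(z).
\]

Insert this in \eqref{left}, and use the symmetry of $v$, then \eqref{loc} and \eqref{flat}:
\begin{align*}
\|TG\|^2&\le C\mu(r)\int\omega(x-y)\big(r(x)^2r(y)^2+|\zeta(x,y)|^2\big)\,dx\,dy\\
&\le C\mu(r)\big(\mu(r)\|r\|_2^2+\mu(\zeta^\flat)\big).
\end{align*}
It remains to note that $\mu(r)\le\mu(\phi)+\mu(\zeta)$ and $\|r\|_2^2\le1+4\log M$.
\end{proof}

\subsection{Integration in Time}

\begin{lemma}\label{L:Kato}
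For $f(t)\in L^2(\R^6)$,
\[
\Big(\int_0^\infty\mu(f(t))\,dt\Big)^{1/2}\le C\Big(\|f(0)\|_2+\int_0^\infty\|Df\|_2\,dt\Big).
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, we may assume that $f(t)=e^{it\Delta}f_0$. Choose a measurable $a(t)$ that attains at least half of the supremum defining $\mu(f(t))$, and let $w_t(x)=\omega(x-a(t))^{1/2}$.

The operator $w_te^{i(t-s)\Delta_x}w_s$ on $L^2(\R^3)$ has norm at most $1$. By the formula for the free kernel, its Hilbert--Schmidt norm is $(4\pi|t-s|)^{-3/2}\|\omega\|_1$. Since $e^{i(t-s)\Delta_y}$ is unitary, on $L^2(\R^6)$ we have
\[
\|w_te^{i(t-s)\Delta}w_s\|_{\op}\le C(1+|t-s|)^{-3/2}.
\]
This function of $t-s$ is integrable. Expanding the square and applying Young's inequality, we find
\begin{align*}
\Big\|\int e^{-it\Delta}w_tF(t)\,dt\Big\|_2^2
&\le C\iint\frac{\|F(t)\|_2\|F(s)\|_2}{(1+|t-s|)^{3/2}}\,ds\,dt\\
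&\le C\int\|F(t)\|_2^2\,dt
\end{align*}
for $F\in L^2_tL^2(\R^6)$ with compact support in time. The dual inequality is $\int\|w_te^{it\Delta}f_0\|_2^2\,dt\le C\|f_0\|_2^2$, which proves the lemma.
\end{proof}

By Proposition \ref{P}, Lemma \ref{L:Kato} applies to both $\zeta$ and $\zeta^\flat$. Also $e^{-B(k)}\Omega=G/\|G\|$ with $1\le\|G\|\le C$. So Lemma \ref{L:key} gives
\[
\int_0^\infty\|V_je^{-B(k)}\Omega\|_\F\,dt\le C\int_0^\infty\big(\mu(\phi)+\mu(\zeta)+\mu(\zeta^\flat)\big)\,dt\le C .
\]
Since $N^{1-j/2}\le N^{-1/2}$ for $j\ge3$, Theorem \ref{T3} now follows from Theorem \ref{T2}. \qed

\section{Decay for the Hartree Equation / Proof of Theorem \ref{T4}}\label{s5}

We may assume $v_0\not\equiv0$, as otherwise $Q$ and $U$ below vanish and the same proof applies. By (V1), $W$ and $\nabla W$ are bounded. Hence the conditions $\nabla\phi\in L^2$ and $x\phi\in L^2$ persist in time.

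\subsection{The Pseudoconformal Identity}

The operator $J=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}$ commutes with $D$, so
\[
D(J\phi)=WJ\phi+2it(\nabla W)\phi .
\]
Let $\mathbf j=\im(\bar\phi\nabla\phi)$ and $Q=\int\rho\,x\cdot\nabla W$. Then $\rho_t=-2\nabla\cdot\mathbf j$, and
\begin{gather*}
U'=\int W\rho_t=2\int\nabla W\cdot\mathbf j,\\
\tfrac14\partial_t\|J\phi\|_2^2=t\re\langle J\phi,(\nabla W)\phi\rangle=tQ-2t^2\int\nabla W\cdot\mathbf j .
\end{gather*}
Thus $\cE=\frac14\|J\phi\|_2^2+t^2U\ge0$ satisfies
\begin{equation}\label{pc}
\cE'=t(Q+2U).
\end{equation}

Put $q=x\cdot\nabla v_0$, which is even. Symmetrizing in $x,y,z$, we have
\[
Q=\frac16\int\rho(x)\rho(y)\rho(z)\,(x\cdot\nabla_x+y\cdot\nabla_y+z\cdot\nabla_z)v\,dx\,dy\,dz .
\]
By \eqref{v} this consists of six equal integrals. Similarly $U$ consists of three, and
\begin{equation}\label{QU}
Q=\int\rho\,(q*\rho)(v_0*\rho),\qquad 2U=\int\rho\,(v_0*\rho)^2 .
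\end{equation}
By (V1) and (V2), $q$ is bounded above. So $Q+2U\le C$, and \eqref{pc} gives $\cE(1)\le\frac14C_2^2+C$.

\subsection{Boundedness of the Pseudoconformal Energy}

For $t\ge1$ let
\[
\gamma=\frac{\|J\phi\|_2^2}{4t^2}=\big\|\nabla\big(e^{-i|x|^2/4t}\phi\big)\big\|_2^2,\qquad\text{so that }\cE=t^2(\gamma+U).
\]
Hardy's inequality gives $|x|^{-2}*\rho\le4\gamma$ everywhere. Therefore $\mu(\phi)\le4\gamma$, and by (V2) and (V1),
\[
q*\rho\le\gamma/\|v_0\|_\infty,\qquad0\le v_0*\rho\le\min(\|v_0\|_\infty,C\gamma).
\]
Substituting in \eqref{QU}, we obtain the two bounds
\[
Q\le\gamma,\qquad Q+2U\le C\gamma^2 .
\]
The first, together with \eqref{pc}, gives
\[
(t^{-2}\cE)'=\frac{Q-2\gamma}{t}\le-\frac\gamma t,\qquad\text{hence}\qquad\int_1^\infty\frac\gamma t\,dt\le\cE(1).
\]
The second gives
\[
\cE'\le Ct\gamma^2\le C\,\frac\gamma t\,\cE .
\]
By Gronwall's inequality, $t^2\gamma\le\cE(t)\le\cE(1)e^{C\cE(1)}$. Since $\mu(\phi)\le4\gamma$, and $\|\phi\|_6^2\le C\gamma$ by Sobolev's inequality, this proves Theorem \ref{T4} and completes the proof of Theorem \ref{T1}. \qed

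\end{document}
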